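\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ext}{ext}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
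\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title[Multiplicity-free representations of amenable groups]{Multiplicity-free representations and coisotropic actions of amenable Lie groups over bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unitary representations of connected amenable Lie groups on spaces of holomorphic sections.
For a proper Hamiltonian action on a K\"ahler manifold with coisotropic principal orbits, we prove that all such representations are multiplicity-free, and we prove the converse over bounded domains.
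Over an arbitrary Siegel domain, and for every closed connected amenable group of automorphisms, these properties are also equivalent to the multiplicity-freeness of the Bergman space alone.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
When a Lie group acts on a complex manifold, one hopes to read off the multiplicities in spaces of holomorphic functions from the geometry of the orbits.
In this paper, we do so for the multiplicity-freeness property and for connected {\it amenable} Lie groups, that is, those whose quotient by the radical is compact.
This class contains all connected nilpotent, solvable and compact groups.

Let $\cD\subset\C^n$ be a domain biholomorphic to a bounded one, and $K$ its Bergman kernel.
The group $\Aut(\cD)$ acts properly on $\cD$.
For each integer $k\geq0$ it acts unitarily, with the $(k+1)$-st power of the Jacobian as multiplier, on
\[
\mathcal{A}_k(\cD):=\cO(\cD)\cap L^2(\cD,K(w,w)^{-k}dV(w)),
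\]
and $\mathcal{A}_0(\cD)=L_a^2(\cD)$ is the Bergman space.
Our main examples are the Siegel domains
\[
\cS(\Omega,Q)=\{(w_1,w_2)\in U_\C\times V\mid \im w_1-Q(w_2,w_2)\in\Omega\},
\]
where $\Omega$ is any regular open convex cone in a real vector space $U$, and $Q$ is any $\Omega$-positive Hermitian map on a complex vector space $V$.
The generalized Heisenberg group $G^V=U\rtimes V$ acts on $\cS(\Omega,Q)$, and each real subspace $W\subset V$ gives a subgroup $G^W=U\rtimes W$.

For compact groups, the relation between multiplicity-freeness and coisotropic orbits is due to Huckleberry and Wurzbacher \cite{HW}; see also \cite{Vinberg}.
For noncompact groups, the theorems of Faraut and Thomas \cite{FT} and Kobayashi \cite{Kobayashi} derive multiplicity-freeness from an anti-holomorphic map that preserves the orbits.
Baklouti and Sasaki \cite{BS} related such maps to multiplicity-freeness for the Heisenberg group.
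The work closest to ours is that of Arashi \cite{A1,A2}.
For $G^W$, he proved the equivalence of the multiplicity-freeness of $\cO(\cS(\Omega,Q))$, that of the Bergman space, and the coisotropicity of the orbits, when the domain is quasi-symmetric \cite[Theorem 1.1]{A2}.
Over general Siegel domains he treated the cases where $W$ is $V$ or a real form of $V$ \cite{A1}.
He also showed that the action of $G^V$ need not be strongly visible with respect to any involution \cite[Theorem 1.2]{A1}, so such involutions cannot account for all multiplicity-free cases.

We remove the restriction on the domain, and replace $G^W$ by an arbitrary closed connected amenable group.
For a proper action of $G$ on a connected manifold, let $\fk$ be the isotropy algebra at a point of a principal orbit, and $N_\g(\fk)$ its normalizer.
Put
\[
c:=\text{the codimension of a principal orbit},\qquad \iota:=\ind(N_\g(\fk)/\fk),
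\]
where the index $\ind$ of a Lie algebra is the least codimension of a coadjoint orbit.
Our main result is the following.

\begin{theorem}[see Proposition \ref{prop:index} and Theorems \ref{th:kahler}, \ref{th:weights}, \ref{th:siegel}]\label{th:main}
For a closed connected amenable subgroup $G\subset\Aut(\cD)$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:all} For every $G$-equivariant holomorphic line bundle $L$ over $\cD$, every unitary representation of $G$ realized in $\cO(\cD,L)$ is multiplicity-free;
\item\label{c:weights} $\mathcal{A}_k(\cD)$ is multiplicity-free under $G$ for infinitely many $k$;
\item\label{c:index} $c=\iota$;
\item\label{c:coiso} Each principal $G$-orbit is coisotropic for the K\"ahler form of the Bergman metric.
\end{enumerate}
If $\cD$ is a Siegel domain, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=5]
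\item\label{c:bergman} $L_a^2(\cD)$ is multiplicity-free under $G$.
\end{enumerate}
\end{theorem}

The Siegel domain need not be homogeneous, and $G$ need not be affine, algebraic, unimodular or of type I.
If $G$ acts freely, condition \ref{c:index} reads $\dim\g+\ind\g=2n$, so that multiplicity-freeness depends only on $\g$ and the dimension of $\cD$.
We prove \ref{c:coiso} $\Rightarrow$ \ref{c:all} for proper Hamiltonian actions on arbitrary connected K\"ahler manifolds (Theorem \ref{th:kahler}).

The main difficulty is that \ref{c:all} concerns all unitary representations, including degenerate ones, whereas \ref{c:coiso} is a statement about generic linear forms on $\g$.
We pass from generic to degenerate forms by a rank inequality for pencils of skew forms, combined with the positivity of the Fubini--Study metric.
The use of this positivity comes from Lisiecki \cite{Lisiecki} and from \cite[Sect.~4.1]{A2}.
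We then reduce the dimension of $G$ along minimal ideals, in the manner of Mackey and of Auslander and Kostant \cite{AK}.
For the converse we use Berezin's correspondence between commutators and Poisson brackets \cite{Berezin}, which was applied to commuting Toeplitz operators on the disk in \cite{GQV}.
The link between such operators and multiplicity-freeness appears in \cite{DOQ}.

For the groups $G^W$ we obtain the following extension of \cite[Theorem 1.1]{A2}.
Let $\Omega^*\subset U^*$ be the open dual cone, and put $\omega_\xi:=\xi\circ\im Q$ for $\xi\in U^*$.
As in \cite{A2}, $\Gamma_{G^W}$ denotes the cone of invariant reproducing kernels, and $\ext$ its set of extremal elements.

\begin{corollary}[see Sect.~\ref{subsect:heisenberg}]\label{cor:main}
For any Siegel domain $\cS=\cS(\Omega,Q)$ and any real subspace $W\subset V$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
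\item $\ext(\Gamma_{G^W}(\cS))/\R^\times\hookrightarrow\widehat{G^W}$;
\item $L_a^2(\cS)$ is multiplicity-free under $G^W$;
\item $W^{\perp,\,\omega_\xi}\subset W$ for all $\xi\in\Omega^*$;
\item Every $G^W$-orbit is coisotropic for the K\"ahler form of the Bergman metric.
\end{enumerate}
\end{corollary}

One would like to have Theorem \ref{th:main} for all closed connected subgroups.
We prove \ref{c:all} $\Rightarrow$ \ref{c:weights} $\Rightarrow$ \ref{c:index} $\Leftrightarrow$ \ref{c:coiso} in that generality, and \ref{c:bergman} $\Rightarrow$ \ref{c:index} for all closed connected affine groups of a Siegel domain.
We do not know whether \ref{c:coiso} $\Rightarrow$ \ref{c:all} holds without amenability, nor whether \ref{c:bergman} $\Rightarrow$ \ref{c:index} holds over every bounded domain.

The paper is arranged as follows.
Sect.~\ref{sect:prelim} collects facts on skew forms, analytic vectors and invariant Hilbert subspaces.
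In Sect.~\ref{sect:coiso}, we prove \ref{c:index} $\Leftrightarrow$ \ref{c:coiso} and derive a rank condition from it.
In Sect.~\ref{sect:mf}, we deduce \ref{c:all} from this rank condition.
Sect.~\ref{sect:bergman} contains the implications \ref{c:weights} $\Rightarrow$ \ref{c:index} and \ref{c:bergman} $\Rightarrow$ \ref{c:index}, and the proof of Corollary \ref{cor:main}.

\section{Preliminaries}\label{sect:prelim}
In this section, we fix notation and record the standard facts that we need.
The letter $G$ denotes a connected Lie group with Lie algebra $\g$, and the bar denotes conjugation of $\g_\C$ with respect to $\g$.
Inner products are linear in the first variable.

\subsection{Skew forms}
For $\lambda\in\g_\C^*$ and $X,Y\in\g_\C$, put
\[
B_\lambda(X,Y):=\lambda([X,Y]),\qquad H_\lambda(X):=-iB_\lambda(X,\overline X).
\]
Let $\fr_\lambda\subset\g_\C$ be the radical of $B_\lambda$, and $\rk\lambda$ its rank.
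If $\lambda$ is real, then $H_\lambda$ is a Hermitian form and $\overline{\fr_\lambda}=\fr_\lambda$.
The condition $\rk\lambda\leq 2r$ is polynomial in $\lambda$, so it holds on an affine subspace as soon as it holds on a nonempty open part of it.
For a character $\chi$ of a complex subalgebra $\h\subset\g_\C$, put
\[
\Sigma(\h,\chi):=\{\lambda\in\g_\C^*\mid\lambda|_\h=\chi\}.
\]
The annihilator of $\h$ in $\g_\C^*$ is denoted by $\h^\perp$.

\begin{lemma}\label{lem:pencil}
Let $B,B'$ be skew forms on a finite-dimensional space, and $\fr$ the radical of $B$.
For all small $t\neq0$, one has $\rank(B+tB')\geq\rank B+\rank(B'|_\fr)$.
\end{lemma}
\begin{proof}
Take a complement $C$ of $\fr$ and a maximal subspace $C'\subset\fr$ on which $B'$ is nondegenerate.
The determinant of $B+tB'$ on $C\oplus C'$ is $t^{\dim C'}(\det B|_C\det B'|_{C'}+O(t))$.
\end{proof}

\subsection{Analytic vectors}\label{subsect:analytic}
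Let $(\pi,\cH)$ be a unitary representation of $G$.
It is {\it multiplicity-free} if its commutant $\pi(G)'$ is commutative.
We write $Xv$ for $d\pi(X)v$.
A nonzero smooth vector $v$ is {\it of type} $(\h,\chi)$ if $Xv=i\chi(X)v$ for all $X\in\h$.
Put
\[
\mu_v(X):=\frac{(Xv,v)}{i(v,v)},\qquad \h^v:=\{X\in\g_\C\mid Xv\in\C v\},\qquad \Sigma^v:=\mu_v+(\h^v)^\perp .
\]
The form $\mu_v$ is real.
Suppose that $\|v\|=1$, and let $u^\perp$ denote the component of $u$ orthogonal to $v$.
Since $\overline X$ acts as the negative of the adjoint of $X$, we have
\[
-iB_{\mu_v}(X,Y)=\bigl((Yv)^\perp,(\overline Xv)^\perp\bigr)\qquad(X\in\h^v,\ Y\in\g_\C).
\]
Hence $\h^v$ is $B_{\mu_v}$-isotropic, and
\begin{equation}\label{eq:positive}
H_{\mu_v}\text{ is positive semi-definite on }\h^v,\text{ with null space }\h^v\cap\fr_{\mu_v}.
\end{equation}
Let $\rho(v)$ be the rank of $H_{\mu_v}$ on $\h^v$.
By isotropy, $2\rho(v)\leq\rk\mu_v$.

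We use the following facts on an analytic vector $v\neq0$ \cite{Nelson,Goodman}.
Let $G_\C$ be the simply connected group with Lie algebra $\g_\C$.
The orbit maps of the vectors in $U(\g_\C)v$ extend to holomorphic maps $g\mapsto gu$ on a common connected neighborhood of $e$ in $G_\C$.
The vector $gv$ is analytic, and it is cyclic if $v$ is.
Writing $g$ also for the adjoint and coadjoint actions, we have $(gX)(gv)=g(Xv)$, and so
\[
\h^{gv}=g\h^v,\qquad \Sigma^{gv}=g\Sigma^v .
\]
In particular, $g\mapsto\rho(gv)$ is lower semicontinuous.
A vector is analytic if and only if it lies in the domain of $\exp(\varepsilon(1-\Delta)^{1/2})$ for some $\varepsilon>0$, where $\Delta$ is Nelson's Laplacian.
It follows that, in a direct integral of representations, almost all components of a cyclic analytic vector of type $(\h,\chi)$ are cyclic analytic vectors of type $(\h,\chi)$.

\subsection{Invariant Hilbert subspaces}
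Let $G$ act by biholomorphisms on a connected complex manifold $M$ with complex structure $j$, and let $L$ be an equivariant holomorphic line bundle.
A unitary representation $(\pi,\cH)$ is {\it realized in} $\cO(M,L)$ if it has a continuous injective intertwining map into this space of holomorphic sections.
After trivializing $L$ near $z\in M$, we can write $f(z)=(f,v_z)$ for $f\in\cH$, with $v_z\in\cH$.
Let $X_z$ be the value at $z$ of the vector field of $X\in\g$, put $\g z:=\{X_z\mid X\in\g\}$, and let
\[
\h_z:=\{X+iY\mid X,Y\in\g,\ X_z=jY_z\}.
\]
This is a complex subalgebra, since the vector fields are holomorphic.

\begin{lemma}\label{lem:kernel}
Suppose that $\cH\neq\{0\}$ and $\g z+j\g z=T_zM$.
Then $v_z$ is a cyclic analytic vector of type $(\h_z,\chi)$ for some $\chi$.
\end{lemma}
\begin{proof}
The action on $L$ is real analytic and $w\mapsto v_w$ is anti-holomorphic, so $v_z$ is analytic.
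A section orthogonal to $\pi(G)v_z$ vanishes on $Gz$, and hence identically by the assumption on $\g z$.
Thus $v_z$ is cyclic.
For a smooth vector $f$ and $X\in\g$, the value $(Xf)(z)$ equals $-X_zf+a(X)f(z)$, with $a(X)$ independent of $f$.
If $X+iY\in\h_z$, the derivative terms in $((X-iY)f)(z)$ cancel.
Taking adjoints gives $(X+iY)v_z\in\C v_z$.
\end{proof}

\section{Coisotropic actions and the index}\label{sect:coiso}
In this section, we show \ref{c:index} $\Leftrightarrow$ \ref{c:coiso} of Theorem \ref{th:main}, and we translate these conditions into a bound on ranks.
Amenability is not used.

Let $G$ act properly and effectively by holomorphic isometries on a connected K\"ahler manifold $(M,\omega)$, with an equivariant moment map $\mu$.
We choose signs so that
\[
B_{\mu(w)}(X,Y)=\omega(X_w,Y_w),\qquad \omega(u,ju)>0\quad(u\neq0).
\]
A point $z$ is {\it principal} if its isotropy group acts trivially on $T_zM/\g z$.
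Such points form an open dense set, and their isotropy groups are compact and conjugate \cite[Chapter 2]{DK}.
Fix a principal point $z$, with isotropy algebra $\fk$.

\begin{proposition}\label{prop:index}
Every $\fk$-invariant $\lambda\in\g_\C^*$ satisfies
\begin{equation}\label{eq:bound}
\rk\lambda\leq\dim\g-\dim\fk-\iota .
\end{equation}
All principal orbits are coisotropic if and only if $c=\iota$.
In particular, this property does not depend on $\omega$.
\end{proposition}
\begin{proof}
Write $\g=\fc\oplus\fm$, where $\fc$ is the centralizer of $\fk$ and $\fm=[\fk,\g]$.
Then $\ft:=\fc\cap\fk$ is central in $\fc$, $\fk=\ft\oplus(\fm\cap\fk)$, and $N_\g(\fk)/\fk\simeq\fc/\ft$.

We claim that $\ft\cap[\fc,\fc]=\{0\}$.
For $X$ in this intersection, $\ad X$ is semisimple and its eigenspaces in $\g_\C$ are $\fc$-stable.
Its trace on each of them vanishes, so $\ad X=0$.
Thus $X$ acts trivially on $\g z$ and on $T_zM/\g z$, hence on $T_zM$, and $X=0$ by effectiveness.
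Consequently, $\fc\simeq\ft\oplus(\fc/\ft)$ as Lie algebras.

The $\fk$-invariant forms $\lambda$ are those vanishing on $\fm$.
For them, $B_\lambda(\fc,\fm)=\{0\}$ and $\fk\subset\fr_\lambda$.
The radical of $B_\lambda$ on $\fc_\C$ has dimension at least $\dim\ft+\iota$, and the radical on $\fm_\C$ contains $\fm\cap\fk$.
This proves \eqref{eq:bound}.

Let $M_0$ be a small neighborhood of $z$ in the fixed point manifold of $\fk$.
It is a K\"ahler submanifold, and its points are principal with isotropy algebra $\fk$.
For $w\in M_0$, the space $\fm w$ is the sum of the nontrivial $\fk$-isotypic components of $T_wM$, and is therefore complex.
So the radical of $B_{\mu(w)}$ on $\fm$ is exactly $\fm\cap\fk$.
Moreover, $\mu$ restricts to a moment map for $\fc$ on $M_0$, with isotropy algebra $\ft$ everywhere.
Hence it is a submersion into a coset of the annihilator of $\ft$ in $\fc^*$.
Since $\ft$ is a direct summand of $\fc$, equality holds in \eqref{eq:bound} for $\lambda=\mu(w)$ with $w\in M_0$ generic.

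Finally, $\dim(\g w)^{\perp,\omega}=c$, while
\[
\dim\bigl(\g w\cap(\g w)^{\perp,\omega}\bigr)=\dim\g-\dim\fk-\rk\mu(w).
\]
The last number is at least $\iota$ at every principal point, and equals $\iota$ at some principal point.
The orbit of $w$ is coisotropic exactly when this number is $c$, and the assertion follows.
\end{proof}

\begin{proposition}\label{prop:rank}
Suppose that $c=\iota$, and put $\h:=\h_z$, $\lambda^+:=\mu(z)$, $r:=\dim_\C\h/\fk_\C$.
Then $\lambda^+$ vanishes on $[\h,\h]$, the form $H_{\lambda^+}$ is positive definite on a complement of $\fk_\C$ in $\h$, and
\[
\rk\lambda\leq2r\quad\text{for all }\lambda\in\Lambda:=[\h,\h]^\perp .
\]
\end{proposition}
\begin{proof}
The $j$-invariance of $\omega$ gives $B_{\lambda^+}(\h,\h)=\{0\}$, and $H_{\lambda^+}(X+iY)=2\omega(Y_z,jY_z)$ for $X+iY\in\h$.
This proves the first two assertions.

The map $X+iY\mapsto X_z$ identifies $\h/\fk_\C$ with $\g z\cap j\g z$.
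As the orbit is coisotropic, this is the orthogonal complement of $(\g z)^{\perp,\omega}$ in $\g z$.
Hence
\[
2r=\dim\g-\dim\fk-c=\rk\lambda^+ ,
\]
and $\h+\fr_{\lambda^+}$ is maximal isotropic for $B_{\lambda^+}$.
The tangent space $\h\lambda^+=\{B_{\lambda^+}(X,\cdot)\mid X\in\h\}$ is therefore $(\h+\fr_{\lambda^+})^\perp$.

Consider the chain $\h\lambda^+\subset\h^\perp\subset\Lambda$ of $\fk$-modules.
The quotient $\Lambda/\h^\perp$ is trivial because $\fk\subset\h$.
The quotient $\h^\perp/\h\lambda^+$ is dual to $\fr_{\lambda^+}/\fk_\C$, the complexification of $(\g z)^{\perp,\omega}\simeq(T_zM/\g z)^*$, so it is trivial too.
By complete reducibility, $\Lambda=\h\lambda^++\Lambda^\fk$, where $\Lambda^\fk$ is the space of invariants.
Since $\Lambda$ is $\h$-stable and $\lambda^+\in\Lambda^\fk$, the set $\exp(\h)\Lambda^\fk$ contains a neighborhood of $\lambda^+$ in $\Lambda$.
On this set $\rk\lambda\leq2r$ by \eqref{eq:bound}, and so the bound holds on $\Lambda$.
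\end{proof}

\section{Multiplicity-freeness and the rank condition}\label{sect:mf}
In this section, we show \ref{c:coiso} $\Rightarrow$ \ref{c:all} of Theorem \ref{th:main}.
We first isolate the part of Proposition \ref{prop:rank} that can be carried through an induction on $\dim\g$.

\begin{definition}\label{def:tight}
A pair $(\h,\chi)$ is {\it tight} if there exist a real $\lambda^+\in[\h,\h]^\perp$ and an $r$-dimensional subspace $\fp\subset\h$, for some $r\geq0$, such that $H_{\lambda^+}$ is positive definite on $\fp$ and
\[
\rk(\lambda+t\lambda^+)\leq2r\qquad(\lambda\in\Sigma(\h,\chi),\ t\in\C).
\]
An analytic vector $v\neq0$ is {\it good} if $\rk\lambda\leq2\rho(v)$ for all $\lambda\in\Sigma^v$.
\end{definition}

Tightness is unchanged if a character of $\g_\C$ is added to $\chi$.
If $\lambda^+\in\Sigma(\h,\chi)$, it suffices to check the bound for $t=0$, by rescaling and continuity.
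In particular, if $v$ is good, then $(\h^v,\mu_v|_{\h^v})$ is tight.
In that case $gv$ is also good for all $g\in G_\C$ near $e$, by the semicontinuity of $\rho$.
Goodness is not affected by dividing $\g$ by $\ker d\pi$.

\begin{theorem}\label{th:tight}
Let $G$ be a connected amenable Lie group and $(\h,\chi)$ a tight pair.
Then every unitary representation of $G$ with a cyclic analytic vector of type $(\h,\chi)$ is multiplicity-free.
\end{theorem}

\subsection{Passage to degenerate representations}
In this subsection, we show that the rank bound improves by exactly the amount of positivity that a given representation loses.

\begin{lemma}\label{lem:descent}
Let $(\h,\chi)$ be tight, and $v$ an analytic vector of type $(\h,\chi)$.
Then $gv$ is good for some $g\in G_\C$ near $e$.
\end{lemma}
\begin{proof}
Take $\lambda^+,\fp,r$ as in Definition \ref{def:tight}.
For $g$ in a small connected neighborhood $\mathcal{U}$ of $e$, the form $\re H_{g\lambda^+}$ is positive definite on $g\fp$.
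Put
\[
\lambda:=\mu_{gv}\in g\Sigma(\h,\chi),\qquad N:=g\fp\cap\fr_\lambda .
\]
By \eqref{eq:positive}, we have $\rho(gv)\geq r-\dim N$.
Since $\lambda$ is real, $\fr_\lambda$ contains $\overline N$ as well as $N$.
The space $N$ is isotropic for $B_{g\lambda^+}$, and $B_{g\lambda^+}(X,\overline X)\neq0$ for $0\neq X\in N$.
Hence $B_{g\lambda^+}$ has rank at least $2\dim N$ on $\fr_\lambda$.
Lemma \ref{lem:pencil} gives
\[
2r\geq\rk(\lambda+t\,g\lambda^+)\geq\rk\lambda+2\dim N
\]
for small $t\neq0$.
Therefore $\rk\mu_{gv}\leq2\rho(gv)$ for all $g\in\mathcal{U}$.

Let $\rho_0$ be the maximum of $\rho(gv)$ on $\mathcal{U}$.
For $g,g'$ near $e$, define $\lambda_{g,g'}\in\Sigma^v$ by
\[
\lambda_{g,g'}(X):=\frac{(g(Xv),g'v)}{i(gv,g'v)} .
\]
It is holomorphic in $g$ and anti-holomorphic in $g'$, and $\lambda_{g,g}=g^{-1}\mu_{gv}$.
The bound $\rk\lambda_{g,g'}\leq2\rho_0$ holds for $g=g'$, and hence for all $g,g'$ near $e$.
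Normalize $\|v\|=1$.
The differential of $g'\mapsto\lambda_{e,g'}$ at $e$ sends $Y$ to the form $X\mapsto-i((Xv)^\perp,(Yv)^\perp)$, so it maps $\g_\C$ onto $(\h^v)^\perp$.
Thus the bound holds on an open part of $\Sigma^v$, and so on all of $\Sigma^v$ and of $\Sigma^{gv}=g\Sigma^v$.
Any $g$ with $\rho(gv)=\rho_0$ has the required property.
\end{proof}

\subsection{Reduction to a subgroup}
In this subsection, $v$ is a good cyclic vector of $(\pi,\cH)$, and we put $\lambda:=\mu_v$ and $\h:=\h^v$.
Suppose that we are given a subalgebra $\g_1\subset\g$, and a subalgebra $\fn\subset\g_\C$ normalized by $\g_1$, such that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $\fq:=(\g_1)_\C+\fn$ is the $B_\lambda$-orthogonal of $\fn$, and $H_\lambda\leq0$ on $\fn$.
\end{enumerate}
Then $\fn$ is an ideal of $\fq$, and $\h_1:=((\h\cap\fq)+\fn)\cap(\g_1)_\C$ is a subalgebra.
Since $\h$ is isotropic and $B_\lambda(\fq,\fn)=\{0\}$, the form $\chi_1:=\lambda|_{\h_1}$ is a character.

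\begin{lemma}\label{lem:reduction}
One has $\h+\fq=\g_\C$, and $(\h_1,\chi_1)$ is a tight pair for $\g_1$.
\end{lemma}
\begin{proof}
Put $r:=\rho(v)$ and $d:=\dim\g_\C/\fq$.
Goodness gives $\rk\lambda=2r$, so the $B_\lambda$-orthogonal of $\h$ is $\h+\fr_\lambda$.
The orthogonal of $\h+\fq$ is then $(\h+\fr_\lambda)\cap(\fn+\fr_\lambda)$, which equals $\fr_\lambda$ by \eqref{eq:positive} and \ref{R1}.
As $\fr_\lambda\subset\fq$, we get $\h+\fq=\g_\C$.

Let $\fp\subset\h$ be an $r$-dimensional subspace on which $H_\lambda$ is positive definite, so that $\dim(\fp\cap\fq)\geq r-d$.
Choose a linear map $\sigma:\fp\cap\fq\to\h_1$ with $X-\sigma X\in\fn$.
The space $(\g_1)_\C$ is $B_\lambda$-orthogonal to $\fn$, and hence to $\overline\fn$.
Therefore
\[
H_\lambda(\sigma X)=H_\lambda(X)-H_\lambda(X-\sigma X)\geq H_\lambda(X),
\]
and $H_\lambda$ is positive definite on a subspace of $\h_1$ of dimension $r-d$.

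Let $\lambda_1\in(\g_1)_\C^*$ extend $\chi_1$.
Since $\fn\cap(\g_1)_\C\subset\h_1$, there is a linear form on $\fq$ equal to $\lambda_1$ on $(\g_1)_\C$ and to $\lambda$ on $\fn$.
It agrees with $\lambda$ on $\h\cap\fq$, so it extends uniquely to some $\lambda'\in\Sigma^v$.
We have $B_{\lambda'}(\fq,\fn)=\{0\}$ because $[\fq,\fn]\subset\fn$.
If $\lambda_1$ is close to $\lambda|_{\g_1}$, then $\lambda'$ is close to $\lambda$, and the $B_{\lambda'}$-orthogonal of $\fn$ is still $\fq$.
Hence
\[
\rk\lambda_1=\rank(B_{\lambda'}|_\fq)=\rk\lambda'-2d\leq2(r-d).
\]
This bound extends to $\Sigma(\h_1,\chi_1)$, and we may take $\lambda^+=\lambda|_{\g_1}$ in Definition \ref{def:tight}.
\end{proof}

Let $G_1$ be the analytic subgroup with Lie algebra $\g_1$.
Suppose further that we have a unitary representation $(\pi_1,\cH_1)$ and a positive character $\delta$ of $G_1$, and a continuous linear map $\eta:\cH^\infty\to\cH_1$ on the smooth vectors, such that:
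\begin{enumerate}[label=\textup{(R\arabic*)},start=2]
\item\label{R2} $\eta\,\pi(h)=\delta(h)\pi_1(h)\eta$ for $h\in G_1$, and $\eta\,d\pi(Y)=i\lambda(Y)\eta$ for $Y\in\fn$;
\item\label{R3} $\eta(\pi(G)v)$ is total in $\cH_1$, and the algebra $\pi(G)'$ embeds in $\pi_1(G_1)'$.
\end{enumerate}

\begin{lemma}\label{lem:step}
If Theorem \ref{th:tight} holds for $G_1$, then $\pi$ is multiplicity-free.
\end{lemma}
\begin{proof}
The map $\eta$ is bounded by finitely many seminorms $u\mapsto\|Du\|$ with $D\in U(\g_\C)$, and each $Dv$ is analytic.
Hence $g\mapsto\eta(\pi(g)v)$ is analytic on $G$, and $v_1:=\eta v$ is an analytic vector for $G_1$.
By Lemma \ref{lem:reduction} and the Poincar\'e--Birkhoff--Witt theorem, $U(\g_\C)v=U(\fq)v$.
So \ref{R2} shows that the Taylor coefficients of $g\mapsto\eta(\pi(g)v)$ at $e$ lie in $U((\g_1)_\C)v_1$.
Since $G$ is connected, \ref{R3} implies that $v_1$ is cyclic.
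By \ref{R2}, it is of type $(\h_1,\chi_1+i\,d\delta)$, and this pair is tight by Lemma \ref{lem:reduction}.
Thus $\pi_1(G_1)'$ is commutative, and so is $\pi(G)'$.
\end{proof}

\subsection{The induction}
In this subsection, we construct the data \ref{R1}--\ref{R3}.
This is where amenability enters.

\begin{proof}[Proof of Theorem \ref{th:tight}]
We argue by induction on $\dim\g$, noting that subalgebras and quotients of $\g$ again have compact Levi factors.
We may take $G$ simply connected.
By central decomposition and Sect.~\ref{subsect:analytic}, we may assume that $\pi$ is a factor representation.
By Lemma \ref{lem:descent}, we may assume that the cyclic vector $v$ is good.
Passing to a quotient, we may also assume that $d\pi$ is injective.
The center $\fz$ of $\g$ then acts by scalars, $\dim\fz\leq1$, and $\lambda:=\mu_v$ is injective on $\fz$.
If $\g=\fz$, then $\dim\cH=1$.
Otherwise, by Lemma \ref{lem:step}, it is enough to find data \ref{R1}--\ref{R3} with $\g_1\neq\g$.

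\smallskip
{\it Case 1: the radical of $\g$ is $\fz$.}
Here $\g$ is the sum of $\fz$ and a nonzero compact semisimple algebra.
We have $\rk\lambda>0$.
Indeed, otherwise goodness gives $\rk=0$ on $\Sigma^v$, so that $[\g,\g]\subset\h^v\cap\ker\lambda$.
This ideal would kill the cyclic vector $v$, contrary to the injectivity of $d\pi$.

Let $\g_1\neq\g$ be the stabilizer of $\lambda$.
For a Cartan subalgebra in $\g_1$, let $\fn$ be the sum of the root spaces on which $H_\lambda<0$.
Then $\fq$ is a parabolic subalgebra with nilradical $\fn$, we have $\lambda|_\fn=0$, and \ref{R1} holds.
The representation $\pi$ is a multiple of a finite-dimensional irreducible one.
Let $\cH_1$ be the subspace killed by $\overline\fn$, let $\eta$ be the orthogonal projection onto it, and put $\delta=1$.
The space $\cH_1$ is stable under $G_1$ and $\pi(G)'$, and it generates $\cH$ under $G$.
This gives \ref{R2} and \ref{R3}.

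\smallskip
In the remaining cases, choose an ideal $\fa$ of $\g$, contained in the radical, which is minimal subject to $\fa\supsetneq\fz$.
Then $E:=\fa/\fz$ is abelian and is an irreducible $\g$-module.
The center of $\fa$ is $\fz$ or $\fa$.
The image $\fl$ of $\g$ in $\mathfrak{gl}(E)$ is reductive, and $[\fl,\fl]$ is compact by amenability.
By Schur's lemma, the center of $\fl$ lies in a field $\R$ or $\C$ of operators commuting with $\fl$.
So $G$ acts on $E$ by similarities for a suitable inner product.

\smallskip
{\it Case 2: $\fa$ is not abelian.}
Then $\fa$ is a Heisenberg algebra with center $\fz$, and $B_\lambda$ is symplectic on $\fw:=\fa\cap\ker\lambda$.
Let $\g_1$ be the stabilizer of $\lambda|_\fa$, so that $\g=\g_1\oplus\fw$ is a $B_\lambda$-orthogonal decomposition.
The group $G_1$ acts on $\fw\simeq E$ by symplectic similarities, hence by isometries.
It therefore commutes with a complex structure compatible with $B_\lambda$.
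This gives a $G_1$-stable splitting $\fw_\C=\fn\oplus\overline\fn$, with $\fn$ abelian and $H_\lambda$ negative definite on $\fn$.
Condition \ref{R1} follows.

By the Stone--von Neumann theorem, $\pi|_{\exp\fa}$ is a multiple of the Fock representation.
Its vacuum space $\cH_1$, consisting of the vectors killed by $\overline\fn$, is closed and generates $\cH$.
It is stable under $G_1$ and $\pi(G)'$.
The orthogonal projection $\eta$ onto $\cH_1$ satisfies \ref{R2} and \ref{R3} with $\delta=1$.

\smallskip
{\it Case 3: $\fa$ is abelian.}
The spectral measure of $\exp\fa$ is carried by the affine space
\[
\mathcal{E}:=\{\xi\in\fa^*\mid\xi|_\fz=\lambda|_\fz\}.
\]
This space is modeled on $E^*$, and $G$ acts on it by similarities.
By irreducibility, the image of $\g$ in the affine algebra of $\mathcal{E}$ contains either all translations or none.
In the first case, $G$ is transitive on $\mathcal{E}$.
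In the second, the image is isomorphic to $\fl$ and has a fixed point $o$.
To see this, take the unique zero of a nonzero central element if there is one, and use compactness otherwise.
With $o$ as origin, $G$ then acts through the product of a compact group and a connected, hence closed, subgroup of $\C^\times$.
So an orbit $O\neq\{o\}$ is either compact, or has closure $O\cup\{o\}$ and is stable under a homothety with center $o$ and ratio in $(0,1)$.

In either case the orbits are locally closed.
As $\pi$ is a factor representation, the spectral measure is ergodic, and so is carried by a single orbit $O$.
This orbit is not a point, because $\fa$ does not act by scalars.
By irreducibility, it spans $\mathcal{E}$ affinely.

Let $\xi\in O$.
Mackey's imprimitivity theorem \cite[Chapter 6]{Folland} gives $\pi=\Ind_{G_\xi}^G\pi_1$, where $\exp\fa$ acts in $\pi_1$ by $e^{i\xi}$, and $\pi(G)'\simeq\pi_1(G_\xi)'$.
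The smooth vectors of $\pi$ are smooth functions $G\to\cH_1$, and the evaluation $\eta$ at $e$ is continuous on $\cH^\infty$ \cite[Theorem 5.1]{Poulsen}.
Put $\g_1:=\g_\xi\neq\g$.
The first identity of \ref{R2} holds, where $\delta$ is the modular factor of the induction, and $\delta=1$ on $\exp\fa$.
The closed span of the values of $v$ is $G_\xi$-stable, and $v$ lies in the representation induced from it.
As $v$ is cyclic, this span is $\cH_1$, which proves \ref{R3}.
It remains to choose $\xi$ and $\fn\subset\fa_\C$ so that \ref{R1} holds and $\lambda|_\fn=\xi|_\fn$.

Put $\xi^+:=\lambda|_\fa$.
If $O=\mathcal{E}$, we take $\xi=\xi^+$ and $\fn=\fa_\C$.
Suppose now that there is a fixed point $o$.
The point $\xi^+$ is the barycenter of the spectral probability measure $\nu$ of $v$.
Since $v$ is a nonzero analytic function on $G$, the measure $\nu$ has full support in $O$, and its covariance is nondegenerate on $E$.
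Replacing $v$ by $\exp(iY)v$, with $Y\in\fa$ small, preserves goodness and cyclicity, and replaces $\nu$ by a multiple of $e^{-2\langle\cdot,Y\rangle}\nu$.
The resulting barycenters fill a neighborhood of $\xi^+$ in $\mathcal{E}$.
By Sard's theorem, we may therefore assume that $\xi^+\neq o$, and that $\xi^+$ is a regular value of the map $(\xi,u)\mapsto\xi+u$ from the normal bundle of $O$ to $\mathcal{E}$.

There is a point $\xi\in O$ nearest to $\xi^+$.
This is clear if $O$ is compact.
Otherwise, since $\xi^+$ is a barycenter, some $\xi'\in O$ satisfies $(\xi'-o,\xi^+-o)>0$.
Contracting $\xi'$ gives points of $O$ that are closer to $\xi^+$ than $o$ is, and the claim follows because $O\cup\{o\}$ is closed.

Let $\mathcal{N}:=\xi+(T_\xi O)^\perp$ be the affine normal space at $\xi$.
It contains $\xi^+$ and is $G_\xi$-stable.
Let $\fn_0$ be the space of those $Y\in\fa$ that are constant as functions on $\mathcal{N}$, and put $\fn:=(\fn_0)_\C$.
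Then $\g_\xi$ normalizes $\fn$, we have $\dim\fn_0/\fz=\dim O$, and $\lambda|_\fn=\xi|_\fn$.
In particular,
\[
B_\lambda(\g_\xi,\fn)=\xi([\g_\xi,\fn])=\{0\}.
\]
The regularity of $\xi^+$ means that $\g\xi^++(T_\xi O)^\perp=E^*$.
An element of $\fn_0\cap\fr_\lambda$ annihilates both summands, so it lies in $\fz$.
Hence the $B_\lambda$-orthogonal of $\fn$ has codimension $\dim O$, and equals $(\g_\xi)_\C$.
Finally, $H_\lambda=0$ on $\fn$ because $\fa$ is abelian.
Thus \ref{R1} holds, and the proof is complete.
\end{proof}

\begin{theorem}\label{th:kahler}
Let a connected amenable Lie group $G$ act properly and effectively by holomorphic isometries on a connected K\"ahler manifold $M$, with an equivariant moment map.
Suppose that the principal orbits are coisotropic.
Then, for every equivariant holomorphic line bundle $L$, every unitary representation realized in $\cO(M,L)$ is multiplicity-free.
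\end{theorem}
\begin{proof}
Let $z$ be principal.
Coisotropicity implies $\g z+j\g z=T_zM$.
By Lemma \ref{lem:kernel}, a nonzero representation realized in $\cO(M,L)$ has a cyclic analytic vector of some type $(\h_z,\chi)$.
This pair is tight by Propositions \ref{prop:index} and \ref{prop:rank}, so Theorem \ref{th:tight} applies.
\end{proof}

\section{Multiplicity-free representations on Bergman spaces}\label{sect:bergman}
In this section, we show \ref{c:weights} $\Rightarrow$ \ref{c:index} and \ref{c:bergman} $\Rightarrow$ \ref{c:index} of Theorem \ref{th:main}.
Both follow from one asymptotic computation with Toeplitz operators.
Throughout, $G$ is a closed connected subgroup of $\Aut(\cD)$, and $J(g,w)$ is the complex Jacobian of $g$ at $w$.

\subsection{Toeplitz operators}
Let $p_1,\dots,p_s\in\cO(\cD)$ be not all zero, and put
\[
P(w,z):=\sum_ap_a(w)\overline{p_a(z)},\qquad\Phi:=KP .
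\]
We write $K_z=K(\cdot,z)$, and likewise $P_z$ and $\Phi_z$.
Assume that
\[
\Phi(gw,gw)=|m(g,w)|^{-2}\Phi(w,w)
\]
for a holomorphic multiplier $m$.
The basic example is $P=1$, $m=J$.
Then $G$ acts unitarily on $L^2_k:=L^2(\cD,\Phi(w,w)^{-k}dV)$ by
\[
\pi_k(g)f(w):=m(g^{-1},w)^kJ(g^{-1},w)f(g^{-1}w).
\]
The set $M:=\{w\mid P(w,w)>0\}$ is connected, open, dense and invariant.
On it, $i\partial\overline\partial\log\Phi(w,w)$ is an invariant K\"ahler form.
It has an equivariant moment map, namely a constant multiple of $w\mapsto\mu_{\Phi_w}$, formed in the Hilbert space with kernel $\Phi$.
In particular, Sect.~\ref{sect:coiso} and Theorem \ref{th:kahler} apply to the Bergman metric.

\begin{proposition}\label{prop:toeplitz}
Suppose that, for infinitely many $k$, there is a closed $G$-stable subspace $\cK_k\subset L_k^2$ of holomorphic functions which is multiplicity-free, is stable under multiplication by $H^\infty(\cD)$, and contains $\Phi_z^kK_z$ for all $z\in M$.
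Then $c=\iota$.
\end{proposition}
\begin{proof}
Fix a principal point $z\in M$.
Take bounded global holomorphic coordinates $w$ centered at $z$.
After a linear change of these coordinates,
\[
\theta(w):=\frac{|\Phi(w,z)|^2}{\Phi(w,w)\Phi(z,z)}=1-|w|^2+O(|w|^3).
\]
Let $\kappa_w:=K_w/\|K_w\|$.
For $\phi\in H^\infty(\cD)$ we have $\phi(w)=(\phi\kappa_w,\kappa_w)$, and hence
\[
|\phi(w)-\phi(z)|\leq2\|\phi\|_\infty\bigl(1-|(\kappa_w,\kappa_z)|^2\bigr)^{1/2}.
\]
Apply this to the coordinates, and apply the Cauchy--Schwarz inequality to $P$.
We obtain $\theta(w)\leq|(\kappa_w,\kappa_z)|^2\leq e^{-b|w|^2}$ on $M$, for some $b>0$.

Let $u_k\in\cK_k$ be the unit vector obtained by normalizing $\Phi_z^kK_z$.
The probability measure $|u_k|^2\Phi^{-k}dV$ is proportional to $\theta^k|K_z|^2dV$.
Let $\gamma_k$ be its image under $w\mapsto\zeta=\sqrt k\,w$.
The measure $|K_z|^2dV$ is finite, with positive continuous density near $z$.
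So the two estimates for $\theta$ show that the densities of $\gamma_k$ converge locally uniformly to that of $\gamma:=\pi^{-n}e^{-|\zeta|^2}dV(\zeta)$, and that all absolute moments converge.

Let $\Pi_k$ be the orthogonal projection of $L^2_k$ onto $\cK_k$, and let $\ell$ be a complex linear form in $w$.
Then $\ell u_k\in\cK_k$ and $k\|\ell u_k\|^2\to|\ell|^2$.
We claim that
\begin{equation}\label{eq:anti}
\sqrt k\,\|\Pi_k(\overline\ell u_k)\|\to0 .
\end{equation}
Take unit vectors $f_k\in\cK_k$, and regard $q_k:=f_k/u_k$ as a function of $\zeta$.
Then
\[
\sqrt k\,(f_k,\overline\ell u_k)=\int q_k\,\ell\,d\gamma_k,\qquad\int|q_k|^2d\gamma_k\leq1 .
\]
The part of the first integral over $|\zeta|>R$ is at most $(\int_{|\zeta|>R}|\ell|^2d\gamma_k)^{1/2}$, which is uniformly small for large $R$.
For fixed $R$ and large $k$, the function $q_k$ is holomorphic on $|\zeta|\leq R$, so $\int_{|\zeta|\leq R}q_k\ell\,d\gamma=0$.
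Since $d\gamma_k/d\gamma\to1$ uniformly on this ball, the part over $|\zeta|\leq R$ tends to $0$.
This proves \eqref{eq:anti}.

Let $F_1,F_2$ be bounded, smooth, real, $G$-invariant functions vanishing at $z$, and put $F:=F_1+iF_2$.
The Toeplitz operator $T_Ff:=\Pi_k(Ff)$ on $\cK_k$ belongs to the commutant of $G$.
It is therefore normal, and $\|T_Fu_k\|=\|T_{\overline F}u_k\|$.
Write $F=\ell_1+\overline{\ell_2}+O(|w|^2)$, where $\ell_1,\ell_2$ are complex linear.
The error term contributes $O(1/k)$ to the norms.
By \eqref{eq:anti},
\[
k\|T_Fu_k\|^2\to|\ell_1|^2,\qquad k\|T_{\overline F}u_k\|^2\to|\ell_2|^2 .
\]
Thus $|\partial F|=|\overline\partial F|$ at $z$, which says that the Poisson bracket $\{F_1,F_2\}$ vanishes at $z$.
By the slice theorem, the differentials of such functions fill the annihilator of $\g z$.
Hence $Gz$ is coisotropic in $M$, and Proposition \ref{prop:index} gives $c=\iota$.
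\end{proof}

Taking $P=1$ and $\cK_k=\mathcal{A}_k(\cD)$, we obtain the following.

\begin{theorem}\label{th:weights}
If $\mathcal{A}_k(\cD)$ is multiplicity-free under $G$ for infinitely many $k$, then $c=\iota$.
\end{theorem}

\subsection{Siegel domains}
In this subsection, $\cD=\cS(\Omega,Q)$.
We choose $P$ so that the spaces $\cK_k$ can all be embedded in the unweighted Bergman space.

\begin{lemma}\label{lem:siegel}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each $K_z$ is bounded on $\cD$.
\item For each polynomial $p$, there are $\phi_l\in H^\infty(\cD)$ such that $|\phi_l|\leq1$, $\phi_l\to1$ pointwise, and each $p\phi_l$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $y\in\Omega$ with $z-iy\in\cD$, where we translate the first component.
Invariance under real translations and analytic continuation give $K(w,z)=K(w+iy,z-iy)$.
So it suffices to bound $K(w+iy,w+iy)$.
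Put $y':=\im w_1-Q(w_2,w_2)\in\Omega$.
By $G^V$-invariance, this is the diagonal value of $K$ at $(iy'+iy,0)$.
Since $\cD+iy'\subset\cD$, it is at most the diagonal value at $(iy,0)$.

(2) Let $\xi_1,\dots,\xi_N\in\Omega^*$ be a basis of $U^*$, and put
\[
\phi_l(w):=\prod_a\bigl(1-i\xi_a(w_1)/l\bigr)^{-\deg p}.
\]
On $\cD$ we have $\im\xi_a(w_1)>\xi_a(Q(w_2,w_2))\geq b|w_2|^2$ for some $b>0$.
Hence $|1-i\xi_a(w_1)/l|\geq\max(1,|\xi_a(w_1)|/l)$, and $|w_2|^2$ is dominated by $|\xi_1(w_1)|$.
The assertions follow.
\end{proof}

\begin{theorem}\label{th:siegel}
Suppose that $G$ is amenable or consists of affine maps.
If $L_a^2(\cD)$ is multiplicity-free under $G$, then $c=\iota$.
\end{theorem}
\begin{proof}
By a theorem of Kaup, Matsushima and Ochiai \cite{KMO}, every complete holomorphic vector field on a Siegel domain is polynomial.
Let $\mathcal{P}$ be the complex span of the polynomials $\det(X_1,\dots,X_n)$, where the $X_a$ range over the Lie algebra of $\Aut(\cD)$.
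This space is finite-dimensional, contains the constants (use the vector fields of $G^V$), and is stable under
\[
\tau(g)p(w):=J(g^{-1},w)^{-1}p(g^{-1}w).
\]
If $G$ is affine, let $\mathcal{P}_0$ be the constants.
If $G$ is amenable, let $\mathcal{P}_0$ be any irreducible $G$-submodule of $\mathcal{P}$.
On such a submodule the radical acts by scalars, and a Levi subgroup acts through a compact group.
In both cases $\mathcal{P}_0$ has an inner product with $\|\tau(g)p\|=\epsilon(g)\|p\|$, for a positive character $\epsilon$ of $G$.

Define $P$ by an orthonormal basis of $\mathcal{P}_0$.
The Jacobians in $K$ and $P$ cancel, so $\Phi(gw,gw)=\epsilon(g)^{-2}\Phi(w,w)$.
We can thus take $m=\epsilon$, and then $\pi_k(g)=\epsilon(g)^{-k}\pi_0(g)$ on functions.

Let $\cK_k$ be the closure of $L_a^2(\cD)\cap L^2_k$ in $L_k^2$.
It consists of holomorphic functions, and is stable under $G$ and $H^\infty(\cD)$.
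Take $\phi_l$ as in Lemma \ref{lem:siegel} for $p=P_z^k$.
Then
\[
\phi_l\Phi_z^kK_z=(\phi_lP_z^k)\,K_z^k\,K_z\in L_a^2(\cD),
\]
and these functions converge to $\Phi_z^kK_z$ in $L_k^2$ by dominated convergence.
So $\Phi_z^kK_z\in\cK_k$.

Let $\cK_k'$ be the closure of the same intersection in $L_a^2(\cD)$.
The identity map on the intersection is a closed, densely defined, injective operator $I$ from $\cK_k'$ to $\cK_k$, with dense range.
It satisfies $\pi_k(g)I\pi_0(g)^{-1}=\epsilon(g)^{-k}I$.
By the uniqueness of the polar decomposition, the unitary part of $I$ intertwines $\pi_0$ and $\pi_k$.
Hence $\cK_k$ is equivalent to a subrepresentation of $L_a^2(\cD)$, and is multiplicity-free.
Proposition \ref{prop:toeplitz} now gives $c=\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The space $\mathcal{A}_k(\cD)$ is realized in the sections of the $(k+1)$-st power of the canonical bundle.
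So \ref{c:all} implies \ref{c:weights} and \ref{c:bergman}.
Theorems \ref{th:weights} and \ref{th:siegel} lead from these conditions to \ref{c:index}.
Proposition \ref{prop:index} gives \ref{c:index} $\Leftrightarrow$ \ref{c:coiso}, and Theorem \ref{th:kahler} gives \ref{c:coiso} $\Rightarrow$ \ref{c:all}.
\end{proof}

\subsection{Subgroups of the generalized Heisenberg group}\label{subsect:heisenberg}
We finish by evaluating condition \ref{c:index} for $G^W$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
The group $G^W$ is closed and nilpotent, acts freely, and has Jacobian $1$.
By \cite[Theorem 2]{FT}, condition (a) means that every unitary representation realized in $\cO(\cS)$ is multiplicity-free.
Thus (a) follows from \ref{c:all} and implies (b).
As all orbits are principal, Theorem \ref{th:main} shows that (a), (b) and (d) are each equivalent to $c=\iota$.

The bracket on $W$ is $4\im Q$, and $\Omega^*$ is Zariski dense in $U^*$.
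Therefore
\[
c=\dim U+\dim_\R V/W,\qquad\iota=\dim U+\min_{\xi\in\Omega^*}\dim\bigl(W\cap W^{\perp,\,\omega_\xi}\bigr).
\]
For $\xi\in\Omega^*$ the form $\omega_\xi$ is nondegenerate on $V$, so $\dim W^{\perp,\,\omega_\xi}=\dim_\R V/W$.
Hence $c=\iota$ is equivalent to (c).
\end{proof}

\end{document}
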